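# Algebraically special null fluid solutions in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, with no symmetry assumed, the algebraically special solutions of the Einstein equation for a Type II null fluid in $D\ge5$ dimensions that have non-degenerate geodesic rays and the curvature fall-off of an asymptotically flat field. All of them are of Kerr–Schild form. Where density and pressure are non-zero there are exactly two families, and both are integrated for an arbitrary barotropic equation of state. The first contains the generalized Vaidya family. The second twists and exists only in even dimensions. It contains non-static solutions that are smooth on all of $\mathbb R^D$ and obey the dominant energy condition. Shear occurs only for string dust.

PACS numbers: 04.20.Jb, 04.40.Nr, 04.50.-h

## 1 Introduction

Null fluids supply many of the exact models of collapse in more than four dimensions. It is natural to ask which features of these models come from the matter and which from the spherical symmetry imposed on it.

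Husain [1] gave Vaidya's radiation a transverse pressure, and Wang and Wu [2] collected such solutions into one family with a free mass function. Patel and Dadhich [3] extended that family to $n+2$ dimensions and found that its physical properties survive. Later work added equations of state [4,5] and examined naked singularities [6,7], always in spherical symmetry. For pure radiation one also has Kinnersley's accelerating solution [8] and its higher dimensional versions [9].

All these metrics are algebraically special in the sense of [10], a class studied mainly in vacuum. Ortaggio, Pravda and Pravdová found the "optical constraint" obeyed by vacuum Kerr–Schild congruences [11]. They derived it also for algebraically special vacua with non-degenerate rays and suitable fall-off [12]. Such vacua have been shown to be Kerr–Schild in five [13] and six [14] dimensions. The closest result with matter is that of Ortaggio and Srinivasan [15]. Assuming a Kerr–Schild ansatz and the optical constraint, they showed that an aligned Maxwell potential forces twisting rays to be shear-free.

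Here we treat the null fluid in every dimension $D\ge5$, assuming neither a symmetry, nor the Kerr–Schild form, nor the optical constraint. In section 2 we obtain the general family. Section 3 gives particular cases, and section 4 discusses which four-dimensional properties carry over.

## 2 The algebraically special family

### 2.1 Field equations and results

We work in $n+2$ dimensions with signature $(-,+,\dots,+)$ and $G_{ab}=T_{ab}$. Take a frame $e_0=\ell$, $e_1=\eta$, $e_i$, with $\ell,\eta$ null and $g(\ell,\eta)=1$, so that
$$g=2\lambda\nu+\theta^i\theta^i,\qquad \lambda=g(\ell,\cdot),\quad \nu=g(\eta,\cdot).$$
The letters $i,j,k,l$ always label the $n$ spacelike vectors. A Type II null fluid [1,18] has
$$T=\mu\,\lambda^2-2(\rho+p)\,\lambda\nu+p\,g. \tag{1}$$
The dominant energy condition holds if $\mu\ge0$ and $\rho\ge|p|$. The case $p=0$ is string dust with radiation.

We call a spacetime *special* if $\ell=\partial_r$ is geodesic, $r$ is an affine parameter, and
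$$R_{0i0j}=R_{010i}=R_{0ijk}=0. \tag{2}$$
For the source (1), this says that $\ell$ is a multiple Weyl aligned null direction. The optical matrix is $L_{ij}=g(e_i,\nabla_{e_j}\ell)$, with symmetric part $S$ and trace $\Theta$. A ray is shear-free if $S\propto I$ along it, and twist-free if $L=S$. A prime denotes the Lie derivative along $\ell$.

Since $G_{01}=-\frac12R_{kk}$, the Einstein equation and the $\ell$ component of the conservation law give
$$R_{ij}=\frac{2\rho}{n}\,\delta_{ij}, \tag{3}$$
$$\rho'+\Theta(\rho+p)=0. \tag{4}$$
Conversely, let a special metric satisfy (3), and define $p$ by $G_{ij}=p\delta_{ij}$. Then (4) holds. Where $\rho+p\ne0$, replace $\eta$ by $\eta+s_ie_i-\frac12|s|^2\ell$ with $s_i=-R_{1i}/(\rho+p)$. This brings $G$ to the form (1), with
$$\mu=R_{11}-\frac{R_{1i}R_{1i}}{\rho+p}. \tag{5}$$
Thus (3) is the only equation to be solved. By (2), its components do not depend on the choice of $\eta$.

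**Theorem 1.** *Let $n\ge3$, and let $g$ be a special null fluid spacetime with $\det L\neq0$ whose rays extend to $r=\infty$. Suppose that on each ray $\rho=o(r^{-2})$ and, if $n\ge4$, also $R_{ijkl}=o(r^{-2})$. Then locally*
$$g=g_0+2H\lambda^2,\qquad g_0\ \text{flat}. \tag{6}$$

The condition on $R_{ijkl}$ corresponds to the asymptotic flatness condition of [12]. The condition on $\rho$ is automatic when $\rho,p\ge0$, since (4) then gives $\rho=O(r^{-n})$.

**Theorem 2.** *Let $n\ge3$, and let (6), with $\ell$ geodesic, be a null fluid spacetime with $\rho\ne0$. No fall-off is assumed. Near each point of an open dense set, $g$ belongs to one of three families.*

**(A)** *The rays generate the light cones of a curve $z(u)$ in flat space:*
$$g=(\dot z\cdot\dot z+2Hw^2)\,du^2+2\,du\,(w\,dr+r\,d_xw)+r^2d\sigma_n^2. \tag{7}$$
*Here $d\sigma_n^2$ is the unit sphere, $\zeta=\pm(1,x)$ for $x\in S^n$, and $w=\dot z\cdot\zeta\ne0$.*

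**(B)** *$n$ is even and the rays form a Robinson congruence:*
$$g=2\lambda\,dr+(r^2+a^2)\,dx\cdot dx+2H\lambda^2,\qquad \lambda=du-Zx\cdot dx. \tag{8}$$
*Here $x\in\mathbb R^n$, and $Z$ is a constant antisymmetric matrix with $Z^2=-a^2I$, $a>0$.*

**(C)** *The rays shear and $L^{-1}=r+aO$, where $a>0$, $O$ is orthogonal, and $O+O^T$ is not a multiple of $I$. With $a,O,q$ constant along each ray,*
$$p=0,\qquad \rho=\frac{q}{\det(r+aO)},\qquad H=\frac{\rho}{n}\,(r^2-a^2). \tag{9}$$

*Conversely, each of these is a null fluid wherever $\rho+p\ne0$, with $H$ arbitrary in (A) and (B).*

*Put $\Sigma=r^2$ in (A) and $\Sigma=r^2+a^2$ in (B). For an equation of state $p=f(\rho)$ with $\rho+f(\rho)\neq0$, the general solution in these two families is*
$$\int\frac{d\rho}{\rho+f(\rho)}=\ln q(u,x)-\frac n2\ln\Sigma, \tag{10}$$
$$H=-\frac{\rho\Sigma}{n}+\frac{r}{\Sigma^{n/2}}\left[m(u,x)+\frac1n\int^r(2\rho-np)\,\Sigma^{n/2}dr\right], \tag{11}$$
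*with arbitrary functions $m$ and $q>0$.*

The rest of this section proves the two theorems.

### 2.2 Curvature along the rays

Transport the frame parallelly along $\ell$. Write $\nabla\ell=\alpha\ell+P^ie_i$, $\nabla\eta=-\alpha\eta+N^ie_i$ and $\Gamma_{ij}=g(e_i,\nabla e_j)$. The structure equations are
$$
\begin{aligned}
d\lambda&=\alpha\wedge\lambda+P^i\wedge\theta^i,\qquad d\nu=-\alpha\wedge\nu+N^i\wedge\theta^i,\\
d\theta^i&=-P^i\wedge\nu-N^i\wedge\lambda-\Gamma_{ij}\wedge\theta^j,
\end{aligned}\tag{12}
$$
$$
\begin{aligned}
\Omega_{10}&=d\alpha-N^i\wedge P^i,\\
\Omega_{i0}&=dP^i+P^i\wedge\alpha+\Gamma_{ij}\wedge P^j,\\
\Omega_{i1}&=dN^i-N^i\wedge\alpha+\Gamma_{ij}\wedge N^j,\\
\Omega_{ij}&=d\Gamma_{ij}+\Gamma_{ik}\wedge\Gamma_{kj}-P^i\wedge N^j-N^i\wedge P^j,
\end{aligned}\tag{13}
$$
where $\Omega_{ab}(e_c,e_d)=R_{abcd}$. We use $\equiv$ for equality modulo $\lambda$, so $P\equiv L\theta$.

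Set $Q=R_{1001}$, $\Phi_{ij}=R_{i01j}$ and $W=\Phi^T-\Phi$. The cyclic identity gives $R_{ij01}=W_{ij}$. Condition (2) is equivalent to $\Omega_{i0}=\Phi_{ij}\lambda\wedge\theta^j$. The curvature of boost weight zero consists of $Q$, $\Phi$ and $R_{ijkl}$, and
$$R_{ij}=R_{kikj}-\Phi_{ij}-\Phi_{ji}. \tag{14}$$

All connection forms vanish on $\ell$. Contracting (12) and (13) with $\ell$ therefore gives
$$\lambda'=0,\quad\theta'=P,\quad P'=0,\quad\alpha'=Q\lambda,\quad\Gamma'=W\lambda,\quad N'\equiv\Phi^T\theta .$$
If $\det L\ne0$, it follows that $L=(r+B)^{-1}$ with $B'=0$, and $\theta\equiv(r+B)P$. Differentiating $\Omega_{i0}$ and $\Omega_{ij}$ in (13) then gives two equations that are linear in the curvature:
$$[\Phi(r+B)]'=W-Q, \tag{15}$$
$$\Omega_{ij}'\equiv W_{ij}\,d\lambda-P^i\wedge(\Phi^T\theta)^j-(\Phi^T\theta)^i\wedge P^j. \tag{16}$$

Next consider the shift $g\to g+2H\lambda^2$, that is, $\nu\to\nu+H\lambda$. Its effect on the curvature is known [11,17], and we record it in our notation. Substitution in (12) shows that
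$$\delta P=0,\quad\delta\alpha=H'\lambda,\quad\delta\Gamma=H(L-L^T)\lambda,\quad\delta N=-HL^T\theta-h\lambda, \tag{17}$$
where $h_i=e_iH+2H\alpha(e_i)-HP^i(\eta)$. By (13), the new metric is special with the same $L$, and
$$
\begin{aligned}
\delta Q&=H'',\qquad \delta\Phi=[H(L-L^T)-H']L,\\
\delta\Omega_{ij}&\equiv H\left[(L-L^T)_{ij}\,d\lambda+P^i\wedge(L^T\theta)^j+(L^T\theta)^i\wedge P^j\right].
\end{aligned}\tag{18}
$$
Contracting as in (14),
$$\delta R_{ij}=2(H'+\Theta H)S_{ij}-2H(LL^T)_{ij}. \tag{19}$$

On a given ray choose $H$ with $H''=Q$. Subtract (18) from the curvature and mark the remainder with a hat. Being a difference of curvatures, (18) satisfies (15) and (16). Hence so does the remainder, with $\hat Q=0$.

Write $\hat\Phi(r+B)=F+C$, with $F$ antisymmetric and $C$ symmetric. By (15), $C$ is constant and
$$F'=\hat W=L^T(C-F)-(F+C)L.$$
It follows that $[(r+B^T)F(r+B)]'=CB-B^TC$, so
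$$F=L^T\left[F_0+r(CB-B^TC)\right]L \tag{20}$$
with $F_0$ constant. Also $\hat\Phi^T\theta=(\hat\Phi+F')\theta\equiv M'$, where $M=F\theta+rCP$. Thus (16) integrates to
$$\hat\Omega_{ij}\equiv\tfrac12K_{ijkl}P^k\wedge P^l+F_{ij}\,d\lambda-P^i\wedge M^j-M^i\wedge P^j, \tag{21}$$
with $K$ constant. In particular, the remainder is a rational function of $r$.

### 2.3 Proof of Theorem 1

**The remainder vanishes.** Adding $cr$ to $H$ adds $cI$ to $C$, so we may arrange $\operatorname{tr}C=0$. For large $r$ we have $L=I/r+O(r^{-2})$ and $F=O(1/r)$. Equations (14) and (21) give
$$\hat R_{ij}=-\frac{n}{r}\,C_{ij}+O(r^{-2}).$$
The trace $\hat R_{kk}$ is therefore rational and $O(r^{-2})$. By (19) and $\rho=o(r^{-2})$, the trace of (3) takes the form
$$H'+\left(\frac{n-1}{r}+O(r^{-2})\right)H=\frac{c_0+o(1)}{r}$$
with $c_0$ constant. The integrating factor is asymptotic to $r^{n-1}$, so $H\to c_0/(n-1)$ and $H'=o(1/r)$.

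Subtract this limit from $H$, which does not change $C$. Then $\delta R_{ij}$ and $\delta R_{ijkl}$ are $o(r^{-2})$. By (3), $\hat R_{ij}=o(r^{-2})$, and hence $C=0$.

Now $F=O(r^{-2})$ and $\hat\Phi=O(r^{-3})$, so $K_{ijkl}=\lim r^2R_{ijkl}$ and $K_{kikj}=0$. For $n\ge4$, $K=0$ by hypothesis. For $n=3$, $K=0$ because a trace-free algebraic curvature tensor in three dimensions vanishes.

Insert (21) in the cyclic identity $\hat\Omega_{ij}\wedge\theta^j\equiv0$. Since $d\lambda\equiv P^j\wedge\theta^j$, two terms cancel and there remains
$$P^i\wedge F_{jk}\,\theta^j\wedge\theta^k\equiv0\qquad\text{for every }i.$$
For $n\ge3$ this forces $F=0$. The remainder is zero.

This defines $H$ on every ray. By (18), $R_{ijkl}$ is $H$ times a polynomial in $L$ that is non-zero for large $r$. So $H$ is smooth there, and $H''=Q$ carries the smoothness along the rays. The metric $g_0=g-2H\lambda^2$ is then special and has no curvature of boost weight zero.

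**The metric $g_0$ is flat.** In this step all quantities refer to $g_0$. We have
$$\Omega_{i0}=0,\qquad\Omega_{10}=\lambda\wedge\psi,\qquad\Omega_{ij}=\lambda\wedge\omega_{ij},$$
where $\psi$ and $\omega_{ij}$ are combinations of the $\theta^k$. The Bianchi identities for $\Omega_{i0}$ and $\Omega_{ij}$ are
$$
\begin{aligned}
P^i\wedge\Omega_{10}&=\Omega_{ij}\wedge P^j,\\
d\Omega_{ij}+\Gamma_{ik}\wedge\Omega_{kj}-\Omega_{ik}\wedge\Gamma_{kj}&=P^i\wedge\Omega_{j1}-P^j\wedge\Omega_{i1}.
\end{aligned}\tag{22}
$$
Write $\psi\equiv t_iP^i$. The first identity reads $\omega_{ij}\wedge P^j\equiv\psi\wedge P^i$. By Cartan's lemma, its only antisymmetric solution is $\omega_{ij}\equiv t_iP^j-t_jP^i$.

The pair symmetry $R_{i1jk}=-R_{jk1i}$ now gives $\Omega_{i1}\equiv-\chi\wedge(L^T\theta)^i$, where $\chi=t_j\theta^j$. Modulo $\lambda$, the left side of the second identity is $d\lambda\wedge\omega_{ij}=O(|t|r^{-3})$. Its right side is
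$$2r^{-2}\,\chi\wedge\theta^i\wedge\theta^j+O(|t|r^{-3}).$$
As $n\ge3$, we get $t=0$ for large $r$. Differentiating $\Omega_{10}$ in (13), with $\alpha'=0$ and $(N^i)'=\psi(e_i)\lambda$, gives $t'=-L^Tt$. So $t=0$ on the whole ray.

Only $\Omega_{i1}=\lambda\wedge b_{ik}P^k$ is left, and (22) requires $b_{jk}P^i\wedge P^k\equiv b_{ik}P^j\wedge P^k$. For $n\ge3$ this makes $b_{ik}$ diagonal, with $b_{ii}+b_{jj}=0$ (no sum) for all $i\ne j$. Hence $b_{ik}=0$ and $g_0$ is flat. ∎

### 2.4 The shear

For the metric (6), put $y=H'+\Theta H$. By (19), equation (3) becomes
$$yS-HLL^T=\frac\rho n I. \tag{23}$$
If $L^Ts=0$ for some $s\ne0$, contraction with $s$ gives $\rho=0$. So $\rho\neq0$ implies $L=(r+B)^{-1}$.

Multiply (23) by $r+B$ on the left and by $r+B^T$ on the right. With $B_s$ the symmetric part of $B$,
$$\left(y-\frac{2r\rho}{n}\right)B_s-\frac\rho n\,BB^T+\left(ry-H-\frac{r^2\rho}{n}\right)I=0. \tag{24}$$
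There are two possibilities.

*If $B_s\propto I$*, then $BB^T\propto I$ as well. Thus $B=b+Z$, with $b$ a scalar and $Z$ antisymmetric, $Z^2=-a^2I$. The ray is shear-free.

*If $B_s$ is not a multiple of $I$*, the trace-free part of $BB^T$ is $2c$ times that of $B_s$, for some $c$ constant on the ray. Then $(B-c)(B-c)^T=a^2I$ with $a>0$. After a shift of $r$, we have $B=aO$ with $O$ orthogonal. As $B_s$ and $I$ are independent, (24) splits into
$$y=\frac{2r\rho}{n},\qquad H=\frac\rho n\,(r^2-a^2).$$
Substituting these in $y=H'+\Theta H$ gives $\rho'+\Theta\rho=0$. Since $\Theta=(\ln|\det(r+B)|)'$, equation (4) gives $p=0$, and (9) follows. The steps are reversible. This is family (C).

The same calculation gives information when the fall-off fails.

**Proposition 3.** *Let $g$ be any special null fluid spacetime with $n\geq2$ and $\det L\ne0$. On a shearing ray, $p$ is a rational function of $r$. In particular, if $p=\kappa\rho\ne0$ and none of $\kappa,2\kappa,\dots,n\kappa$ is an integer, the rays are shear-free.*

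*Proof.* By section 2.2, (24) holds with a rational matrix on its right side. If $BB^T$ is not in the span of $I$ and $B_s$, then $\rho$ is rational.

Otherwise, since the ray shears, we are in the second case above. There $y-2r\rho/n$ and $H-(r^2-a^2)\rho/n$ are rational, and hence so is $\rho'+\Theta\rho$. In both cases $p$ is rational by (4).

For $p=\kappa\rho$, equation (4) gives $p\propto|\det(r+B)|^{-1-\kappa}$. This is rational only if $\kappa$ times the algebraic multiplicity of each eigenvalue of $B$ is an integer. ∎

### 2.5 Shear-free rays

It remains to find the shear-free congruences of flat space with $\det L\ne0$. In the twisting case, Taghavi-Chabert showed that the induced CR structure is flat [16, Cor. 6.1]. We need a normal form under the Poincaré group, and derive it directly.

Write $g_0=2\,dU\,dV+d\xi\cdot d\xi$ and parametrize the rays by
$$V=r,\qquad\xi=rx+Y,\qquad U=u-\tfrac12r|x|^2-x\cdot Y.$$
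With $\eta=\partial_U$, one finds
$$\lambda=du-Y\cdot dx,\quad\nu=dr,\quad\theta=r\,dx+dY,\quad P=dx,\quad\alpha=N=\Gamma=0. \tag{25}$$
As $\det L\neq0$, the forms $\lambda,dx^i$ are independent. So $(u,x)$ label the rays and $Y=Y(u,x)$.

Let a dot denote $\partial_u$. Put $X_j=\partial_j+Y_j\partial_u$ and $v=\dot Y$. Then $B_{ij}=X_jY_i$, and for $B=b+Z$,
$$[X_j,X_k]=-2Z_{jk}\,\partial_u,\qquad X_jv_i=\dot B_{ij}-v_iv_j. \tag{26}$$
Applying the commutator to $Y_i$, with $\beta_j=X_jb$, gives
$$X_kZ_{ij}-X_jZ_{ik}=2v_iZ_{jk}-\delta_{ij}\beta_k+\delta_{ik}\beta_j.$$
Call this tensor $E_{ijk}$. Since $X_kZ_{ij}=\frac12(E_{ijk}-E_{jik}-E_{kij})$,
$$X_kZ_{ij}=v_iZ_{jk}-v_jZ_{ik}-v_kZ_{ij}+\delta_{ik}\beta_j-\delta_{jk}\beta_i. \tag{27}$$

**No twist.** If $Z=0$ on an open set, then $\beta=0$ and the distribution $\lambda=0$ is integrable. Each $X_j$ annihilates the coordinates $U,V,\xi$ of the point $r=-b$. So all rays in one leaf pass through one point.

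Relabel the leaves by $u$ and call that point $z(u)$. The rays are $z(u)+r\zeta(x)$, with $\lambda=w\,du$. This gives (7).

**Twist.** Let $Z=aJ$ with $a>0$ and $J^2=-I$. Then $n$ is even and $n\ge4$. Regard $e_k$ as the standard basis of $\mathbb R^n$, and write $s\wedge t=st^T-ts^T$.

The matrix $X_kJ$ anticommutes with $J$. The part of (27) that commutes with $J$ is therefore
$$(X_ka+av_k)\,J=\tfrac12\left(e_k\wedge\gamma+Je_k\wedge J\gamma\right),\qquad\gamma=\beta+Zv.$$
Choose $s\ne0$ orthogonal to $e_k$ and $Je_k$. Evaluating on the pair $(s,Js)$ shows that the left side vanishes. Applying the right side to any such $s$ then shows that $\gamma$ lies in the span of $e_k$ and $Je_k$. This holds for every $k$, so $\gamma=0$. Thus
$$X_k\ln a=-v_k,\qquad X_kb=-(Zv)_k.$$

We now apply the commutator in (26) to $\ln a$, $b$ and $v$ in turn.

- On $\ln a$ it gives $\dot Z=-(\dot a/a)Z$. With $Z^2=-a^2I$, this forces $\dot a=0$ and $\dot Z=0$.
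- On $b$, using (27), it gives $(2\dot b-2|v|^2)Z_{jk}=-2\dot bZ_{jk}$. So $\dot b=\frac12|v|^2$, and $X_jv_i=\frac12|v|^2\delta_{ij}-v_iv_j$.
- The last equation makes $X_jX_kv_i$ symmetric in $j,k$. So $\dot v=0$.

By uniqueness for ordinary differential equations, $v$ vanishes near any ray on which it vanishes.

From (25), $\nabla_\eta\ell=-(Lv)_ie_i$. Since $L$ is invertible, at any given point there is a null $\eta$ with $g(\ell,\eta)=1$ and $\nabla_\eta\ell\propto\ell$. Choose the Cartesian coordinates so that $\partial_V=\ell$ and $\partial_U=\eta$ at that point. Then $v=0$ locally, and $b$ and $Z$ are constant.

A translation now gives $Y=Zx$, which is (8). The open sets on which (A), (B) or (C) holds have dense union.

### 2.6 Radial integration

In (A) and (B) we have $S=(r/\Sigma)I$, $LL^T=I/\Sigma$ and $\Theta=nr/\Sigma$. Equation (23) reduces to the scalar equation
$$r(H'+\Theta H)-H=\frac{\rho\Sigma}{n}. \tag{28}$$
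Any $H$ therefore defines a null fluid where $\rho+p\neq0$.

For $p=f(\rho)$, equation (4) integrates to (10). Substitute $H=-\rho\Sigma/n+r\Sigma^{-n/2}G$ in (28) and use (4). The result is $G'=(2\rho/n-p)\Sigma^{n/2}$, which is (11). This completes the proof of Theorem 2. ∎

## 3 Particular cases

**(a) The generalized Vaidya family.** Take $z=(u,0)$ and $\zeta=(1,x)$ in (7). Then
$$g=-(1-2H)\,du^2-2\,du\,dr+r^2d\sigma_n^2.$$
The choice $H=m(u,r)/[(n-1)r^{n-1}]$ is the whole family of [3], in the opposite signature.

**(b) Accelerating sources.** For an arbitrary curve $z(u)$ and $p=\kappa\rho$ with $n\kappa\ne1$, equations (10) and (11) give, for $r>0$,
$$\rho=\frac{q(u,x)}{r^{n(1+\kappa)}},\qquad H=\frac{m(u,x)}{r^{n-1}}+\frac{q(u,x)}{n(1-n\kappa)\,r^{n(1+\kappa)-2}}.$$
This is Husain's solution with acceleration and angular dependence. The photon rockets [8,9] are null dust metrics of the same form with $q=0$.

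**(c) Twisting Husain solutions.** In (B) with $p=\kappa\rho$,
$$\rho=\frac{q}{\Sigma^{n(1+\kappa)/2}},\qquad H=-\frac{\rho\Sigma}{n}+\frac{r}{\Sigma^{n/2}}\left[m+\frac{2-n\kappa}{n}\,q\int_0^r\frac{dr}{\Sigma^{n\kappa/2}}\right].$$
For $q=0$ and constant $m$, this is the vacuum Taub–NUT metric over a flat base (see [15]).

To find $\mu$, take $Y=Bx$ in (25) with any constant matrix $B$. Then $h=L^TXH$ in (17), where $XH$ has components $X_jH$. Equations (13) give
$$\Omega_{10}(\eta,e_i)=-h_i',\qquad\Omega_{k1}(e_k,e_i)=[(\Theta+L^T-2L)h]_i.$$
In $R_{11}=\Omega_{k1}(e_k,\eta)$ the terms quadratic in $H$ cancel. We obtain
$$R_{1i}=[h'+(\Theta+L^T-2L)h]_i,\qquad R_{11}=\Theta\dot H-(LL^T)_{jk}X_jX_kH. \tag{29}$$
With (5), this determines $\mu$. In particular, $\mu=0$ when $H$ depends only on $r$.

**(d) A non-static solution with no singular point.** For $\kappa=2/n$ the integral in (c) drops out, leaving
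$$\rho=\frac{q}{\Sigma^{n/2+1}},\qquad H=\frac{mr-q/n}{\Sigma^{n/2}}.$$
With $L=(r-Z)/\Sigma$, equations (5) and (29) give
$$\Sigma^{n/2+1}\mu=r(nr\dot m-\dot q)-X_jX_j\Big(mr-\frac qn\Big)-\frac{\big|\frac2nXq-(r-Z)Xm\big|^2}{(1+2/n)\,q}.$$
Choose
$$m=\varepsilon u,\qquad q=q_0+\tfrac n4\,\varepsilon a^2|x|^2,\qquad\varepsilon,q_0>0.$$
Then $Xm=\varepsilon Zx$, $X_jX_jm=0$ and $\frac2nXq-(r-Z)Xm=-\varepsilon rZx$. Hence
$$\Sigma^{n/2+1}\mu\ \ge\ \frac n2\,\varepsilon a^2+\Big(n-\frac4{n+2}\Big)\varepsilon r^2\ >\ 0.$$
The metric (8) is smooth and Lorentzian on all of $\mathbb R^{n+2}$. It has $\mu>0$ and $0<p\le\rho$, so the dominant energy condition holds everywhere.

At $a=0$ it becomes a plane-symmetric Husain collapse with linearly growing mass, whose density diverges at $r=0$. The twist removes this divergence, but causality is lost. At $r=0$ and fixed $u$, the circles $x(s)=e^{sJ}x_0$ have squared speed $a^2|x|^2(1+2H|x|^2)$. Since $H=-q/(na^n)$ there, they are timelike for large $|x|$.

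**(e) Shearing string dust.** Let $O$ be any constant orthogonal matrix for which $O+O^T$ is not a multiple of $I$. Taking $Y=aOx$ gives
$$g=2\lambda\,dr+|(r+aO)\,dx|^2+\frac{2q\,(r^2-a^2)}{n\det(r+aO)}\,\lambda^2,\qquad\lambda=du-aOx\cdot dx.$$
For constant $q>0$, (29) gives $\mu=0$. This is pure string dust, with positive density where $\det(r+aO)>0$. It satisfies the hypotheses of Theorem 1.

Every matrix allowed in (C) therefore occurs, and the condition $p\neq0$ cannot be dropped from the shear-free conclusion. The eigenvalues of $B$ here lie on a circle centred on the real axis. In vacuum they lie on a line perpendicular to that axis [11].

## 4 Discussion

Theorems 1 and 2 replace the spherical symmetry of [3] by algebraic speciality and a fall-off condition. Where $\rho$ and $p$ are non-zero, the resulting list is complete and explicit. In five dimensions, non-negative density and pressure already imply the fall-off.

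The radial structure of a null fluid is the same in all dimensions, since it is governed by (28). Rotation does not carry over. For $n=2$, equations (10) and (11) solve (23) on any shear-free congruence of flat space with $\det L\ne0$. This includes Kerr's, for which $\Sigma=r^2+a^2\cos^2\vartheta$. It gives a rotating null fluid for each equation of state, where a mass function $m(u,r)$ had given one for $\kappa=1$ [19].

For $n\ge3$, by contrast, a fluid with pressure in our class cannot twist in odd dimensions. In even dimensions it can twist only along a Robinson congruence. Consider also the congruence of a rotating Myers–Perry black hole [20], which shears [11]. Equation (24) in vacuum gives it $B_s\propto I$, so $BB^T$ is not a multiple of $I$. Then (24) forces $\rho=0$ for every Kerr–Schild null fluid on that congruence. In this sense the Husain solution has no Myers–Perry analogue.

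Three questions remain open. We have characterized the flat congruences of family (C) but have not listed them all. Without the fall-off, Proposition 3 establishes shear-freeness for all but finitely many $\kappa\in(0,1]$, and the remaining values are undecided. Finally, degenerate rays are treated here only for Kerr–Schild metrics, where they force $\rho=0$.
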